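\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rems}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Ct}{\widetilde{C}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Cer}{Cer}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tar}{tar}
\DeclareMathOperator{\alb}{alb}

\begin{document}
\title{Ramified covers, Ceresa cycles, \& theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatnagar, Devadas, D'Nelly-Warady and Srinivasan proved that a very general ramified cover of a fixed curve of genus at least $2$, with any prescribed monodromy, has a Ceresa cycle of infinite order in the Chow group. We give a one-page proof from Riemann's theorem on the theta divisor and the Riemann--Hurwitz formula. It needs no modified diagonal cycles, no shadows of correspondences, and no form of the Manin--Mumford theorem. The idea is to intersect the Ceresa cycle with a theta divisor both before and after applying the norm map, and to read off the branch divisor from the difference. As a supplement, we remove the bounded height theorem from the proof of their result on covers of a varying curve.
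\end{abstract}
\maketitle

Let $C$ be a smooth, projective, connected complex curve of genus $g\geq 2$, with Jacobian $J$ and canonical class $K_C$. Each divisor class $e$ of degree $1$ gives an embedding $i_e\colon C\to J$, $x\mapsto x-e$, and a Ceresa cycle
\[ \Cer_e(C)\coloneqq [i_e(C)]-[-1]^*[i_e(C)]\in\CH_1(J). \]
One writes $\Cer(C)$ when $e$ is chosen with $(2g-2)e=K_C$. Although this cycle is homologically trivial, Ceresa \cite{Cer} proved that no nonzero multiple of it is algebraically trivial if $C$ is very general of genus at least $3$. Our subject is the counterpart for covers, modulo rational equivalence, found by Bhatnagar, Devadas, D'Nelly-Warady and Srinivasan \cite{BDDS}.

Remove $r$ labelled points from a closed oriented surface of genus $g$. Let $\rho$ be a conjugacy class of transitive degree $d$ permutation representations of the fundamental group of the punctured surface. We call $\rho$ \emph{ramified} if the loop around at least one puncture acts nontrivially. Write $\mathcal{H}_{d,r}(C,\rho)$ for the Hurwitz space of covers $\Ct\to C$ with monodromy $\rho$, and $\mathcal{H}_{d,r}(g,\rho)$ for the space in which $C$ also varies \cite{Wew}. Our main purpose is a short proof of the following theorem.

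\begin{mainthm}[{\cite[Theorem~1]{BDDS}}]\label{T:main}
Let $C$ be any curve of genus $g\geq2$ as above, and let $\rho$ be ramified. For a very general $[\Ct\to C]\in\mathcal{H}_{d,r}(C,\rho)(\C)$, the class $\Cer_e(\Ct)$ has infinite order in the Chow group for every $e\in\Pic^1(\Ct)$. In particular, $\Cer(\Ct)$ has infinite order.
\end{mainthm}

\begin{rems}
Neither hypothesis can be dropped. Double covers of a genus $1$ curve with two branch points are hyperelliptic, as are \'etale double covers of a genus $2$ curve, so their Ceresa cycles are torsion.
\end{rems}

We also shorten the proof of the companion result for a varying base curve. Let $\mathcal{M}_g$ and $\mathcal{M}_{g,r}$ be the moduli spaces of curves and of $r$-pointed curves, with full level $5$ structure. Let $\tar\colon\mathcal{H}_{d,r}(g,\rho)\to\mathcal{M}_{g,r}$ record the pointed base of a cover. For $Z\subset\mathcal{M}_g$, put $Z_r\coloneqq\mathcal{M}_{g,r}\times_{\mathcal{M}_g}Z$.

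\begin{mainthm}[{\cite[Theorem~2]{BDDS}}]\label{T:families}
Let $g\geq2$, let $\rho$ be ramified, and let $Z\subset\mathcal{M}_g$ be an integral locally closed subvariety over $\Qbar$ of dimension less than $g$. Then $Z_r\to Z$ has infinitely many \'etale-local sections $s\colon U\to Z_r$, with $U\neq\emptyset$, that have the following property. Every irreducible component of $\tar^{-1}(s(U))$ has a dense open subset at whose complex points $\Cer(\Ct)$ has infinite order.
\end{mainthm}

Nonvanishing of Ceresa cycles along proper subvarieties of $\mathcal{M}_g$ has also been studied through infinitesimal invariants by Collino and Pirola \cite{CP}, and through degenerations by Shnidman and Sweeting \cite{SS}. Qiu and Zhang \cite{QZ} and Laga and Shnidman \cite{LSa,LSb} give nonhyperelliptic curves whose Ceresa cycle is torsion. These last papers also contain the fact closest to our argument: torsion of the cycle based at $e$ forces $K_C-(2g-2)e$ to be torsion. For the modified diagonal cycle this is \cite[Proposition~2.3.2]{QZ}. For the Ceresa cycle it is \cite[Lemma~2.10]{LSb} and \cite[Proposition~2.2]{LSa}, where the theta divisor enters as a Pontryagin power of the curve. Lemma~\ref{L:theta} below is an integral form of this known fact, and we prove it directly.

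\subsection*{Overview of proof strategy}
The proof of Theorem~\ref{T:main} in \cite{BDDS} has two steps. The first shows that if $\Cer(\Ct)$ is torsion, then so is the point
\[ \delta=(2g-2)B-(\deg B)K_C\in J, \]
where $B$ is the branch divisor. This step rests on the relative canonical shadow of Ellenberg, Logan and Srinivasan \cite{ELS}. One passes from the Ceresa cycle to the modified diagonal cycle on $\Ct^3$ by a theorem of S.-W.~Zhang \cite[Theorem~1.5.5]{Zha}, intersects with a correspondence built from the cover, and pushes the result down to $C$. The second step shows that $\delta$ is very generally nontorsion, using the Manin--Mumford--Raynaud theorem and a lemma on torsion cosets.

We keep the point $\delta$ of \cite{BDDS} and replace both steps. Intersecting with a symmetric theta divisor and summing sends $\Cer_e(C)$ to $K_C-(2g-2)e$. This operation does not commute with the norm map of a cover: by Riemann--Hurwitz, the discrepancy on $\Cer_e(\Ct)$ is $B$ minus a multiple of the image of $e$. Eliminating the base point, as is done for shadows in \cite[\S2]{ELS}, leaves $\delta$. For the second step it is enough that $\delta$ is a nonconstant function of the branch points and that $J$ has only countably many torsion points.

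The whole proof of Theorem~\ref{T:main} is in Sections~\ref{S:theta} and~\ref{S:main}. Section~\ref{S:families} concerns only Theorem~\ref{T:families}. There we still need the relative Manin--Mumford theorem of Gao and Habegger, as in \cite{BDDS}. However, a comparison of $p$-adic valuations replaces both Habegger's bounded height theorem \cite{Hab} and the passage from a special fiber to the family.

\subsection*{Notation}
Curves are smooth, projective and connected, and are defined over $\C$ unless another field is named. Chow groups have integer coefficients, and equalities of divisors are linear equivalences. We identify the Jacobian of $C$ with $\Pic^0(C)$ and write $[n]$ for multiplication by $n$. A property holds at a very general point of a variety if it holds outside a countable union of nowhere dense Zariski closed subsets.

\section{Theta divisors and Ceresa cycles of covers}\label{S:theta}

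Let $C$ be a curve of genus $g\geq2$. Choose a divisor class $\kappa$ with $2\kappa=K_C$, and let
\[ \Theta\coloneqq\{x_1+\dots+x_{g-1}-\kappa : x_1,\dots,x_{g-1}\in C\}\subset J \]
be the corresponding theta divisor. It satisfies $[-1]^*\Theta=\Theta$ by Riemann--Roch. We use one other textbook fact about it.

\begin{thm}[{Riemann; see \cite[\S11.3]{BL} or \cite[\S6]{Mil}}]\label{T:Riemann}
For every $e\in\Pic^1(C)$, we have $i_e^*\mathcal{O}_J(\Theta)\cong\mathcal{O}_C(\kappa+e)$.
\end{thm}

\begin{lem}\label{L:theta}
There is a homomorphism $\theta_C\colon\CH_1(J)\to J(\C)$ such that
\[ \theta_C(\Cer_e(C))=K_C-(2g-2)e \qquad\text{for all } e\in\Pic^1(C). \]
\end{lem}

\begin{proof}
Let $\alb\colon\CH_0(J)\to J(\C)$ be the Albanese map, which adds up the points of a $0$-cycle in the group law. We use the classical construction $\theta_C(z)\coloneqq\alb(\Theta\cdot z)$ (compare \cite[\S5.4]{BL}). By Theorem~\ref{T:Riemann} and the projection formula, $\Theta\cdot[i_e(C)]=(i_e)_*(\kappa+e)$. Since $\kappa+e$ has degree $g$,
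\[ \theta_C([i_e(C)])=(\kappa+e)-ge=\kappa-(g-1)e. \]
Since $\Theta$ is symmetric, $\theta_C([-1]^*z)=\alb([-1]^*(\Theta\cdot z))=-\theta_C(z)$. Hence
\[ \theta_C(\Cer_e(C))=2\kappa-(2g-2)e=K_C-(2g-2)e. \qedhere \]
\end{proof}

Now let $\varphi\colon\Ct\to C$ be a cover of degree $d$, where $\Ct$ has genus $\tilde g$ and Jacobian $\widetilde{J}$. Let $R$ be its ramification divisor, and set
\[ B\coloneqq\varphi_*R,\qquad b\coloneqq\deg B,\qquad \delta_\varphi\coloneqq(2g-2)B-bK_C\in J(\C). \]
Pushing forward the Riemann--Hurwitz formula $K_{\Ct}=\varphi^*K_C+R$ gives
\begin{equation}\label{E:RH}
\varphi_*K_{\Ct}=dK_C+B,\qquad 2\tilde g-2=d(2g-2)+b.
\end{equation}

\begin{prop}\label{P:branch}
If $n\Cer_e(\Ct)=0$ for some $n\geq1$ and some $e\in\Pic^1(\Ct)$, then $nd\,\delta_\varphi=0$.
\end{prop}

\begin{proof}
Put $z\coloneqq\Cer_e(\Ct)$ and $\epsilon\coloneqq\varphi_*e\in\Pic^1(C)$. The norm homomorphism $\Nm\colon\widetilde{J}\to J$, $D\mapsto\varphi_*D$, commutes with $[-1]$ and satisfies $\Nm\circ\, i_e=i_\epsilon\circ\varphi$. As $\varphi_*[\Ct]=d[C]$ and $[-1]^*=[-1]_*$, it follows that $\Nm_*z=d\Cer_\epsilon(C)$. Apply Lemma~\ref{L:theta} first to $C$, and then to $\Ct$ together with \eqref{E:RH}:
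\begin{align*}
\theta_C(\Nm_*z)&=d\bigl(K_C-(2g-2)\epsilon\bigr),\\
\Nm(\theta_{\Ct}(z))&=d\bigl(K_C-(2g-2)\epsilon\bigr)+(B-b\epsilon).
\end{align*}
Both left sides are killed by $n$. So $nd$ kills $K_C-(2g-2)\epsilon$, and $n$ kills $B-b\epsilon$. Therefore $nd$ kills
\[ (2g-2)(B-b\epsilon)-b\bigl(K_C-(2g-2)\epsilon\bigr)=\delta_\varphi. \qedhere \]
\end{proof}

\begin{rem}\label{R:shadow}
The relative canonical shadow $D_\varphi\in\widetilde{J}(\C)$ satisfies $\varphi_*D_\varphi=d\,\delta_\varphi$, and it equals $\varphi^*\delta_\varphi$ when $\varphi$ is Galois \cite[Lemma~1.5, Remark~1.4]{BDDS}. All four main theorems of \cite{BDDS} use the shadow either through its pushforward or for a Galois cover. So Proposition~\ref{P:branch} can replace the shadow criterion in each of them.
\end{rem}

\section{Very general branch points give a nontorsion Ceresa cycle}\label{S:main}

Let $a_i\geq0$ be $d$ minus the number of orbits of the loop around the $i$th puncture under $\rho$. A cover $\varphi$ with monodromy $\rho$ and marked points $x_1,\dots,x_r\in C$ has $B=\sum a_ix_i$. Thus $\delta_\varphi=\beta(x_1,\dots,x_r)$, where $\beta$ is the morphism
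\begin{equation}\label{E:beta}
\beta\colon C^r\to J,\qquad (x_1,\dots,x_r)\mapsto\sum_{i=1}^r a_i\bigl((2g-2)x_i-K_C\bigr).
\end{equation}
Since $\rho$ is ramified, we may number the punctures so that $a_1>0$.

The only property of Hurwitz spaces that we need is that a cover deforms uniquely with its pointed base. That is, $\tar$ is \'etale, and so is the map $\mathcal{H}_{d,r}(C,\rho)\to C^r$ recording the marked points \cite{Wew}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Replacing $x_1$ by $y$ changes the value of $\beta$ by $a_1(2g-2)(y-x_1)$. The class $y-x_1$ takes infinitely many values as $y$ varies, while $[a_1(2g-2)]$ has finite kernel. Hence $\beta$ is nonconstant.

For each of the countably many torsion points $\tau\in J(\C)$, the fiber $\beta^{-1}(\tau)$ is therefore a proper closed subset of the irreducible variety $C^r$. Its preimage in $\mathcal{H}_{d,r}(C,\rho)$ is closed and nowhere dense, because \'etale maps are open. If $[\varphi\colon\Ct\to C]$ lies in none of these preimages, then $\delta_\varphi$ has infinite order. By Proposition~\ref{P:branch}, so does $\Cer_e(\Ct)$ for every $e$.
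\end{proof}

\begin{rem}
Forgetting the labels of the marked points, or dividing by the automorphisms of $C$, changes the Hurwitz space by a finite quotient and does not affect the conclusion. By Remark~\ref{R:shadow}, the set of covers excluded above is exactly the torsion locus of $\varphi_*D_\varphi$ considered in \cite{BDDS}.
\end{rem}

\section{Families of covers of a varying curve}\label{S:families}

We turn to Theorem~\ref{T:families}. Following \cite{BDDS}, we apply the next theorem to the section of the relative Jacobian given by \eqref{E:beta}.

\begin{thm}[{Gao--Habegger \cite[Theorem~1.1]{GH}}]\label{T:GH}
Let $\mathcal{A}\to S$ be an abelian scheme of relative dimension $g\geq1$ over a smooth irreducible quasi-projective complex variety. Let $X\subset\mathcal{A}$ be an irreducible subvariety such that $\bigcup_{N\in\Z}[N]X$ is Zariski dense in $\mathcal{A}$. If $\dim X<g$, then the points of $X(\C)$ that are torsion in their fibers are not Zariski dense in $X$.
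\end{thm}

The following lemma supplies the density hypothesis. Over $\Qbar$, a statement of this kind is deduced from \cite{Hab} in \cite[Lemma~2.8]{BDDS}. We instead evaluate $p$-adic abelian integrals at ramified points, an idea that goes back to Coleman \cite{Col}; see also \cite{DP}. This works over any algebraically closed field of characteristic zero, so it applies directly to the generic curve of a family.

\begin{lem}\label{L:generate}
Let $C$ be a curve of genus $g\geq1$ over an algebraically closed field $k$ of characteristic zero, and let $D$ be a divisor of degree $m\geq1$. For infinitely many $P\in C(k)$, the multiples of $mP-D$ are Zariski dense in the Jacobian $J$.
\end{lem}

\begin{proof}
By Poincar\'e reducibility, every proper algebraic subgroup of $J$ is killed by a nonzero endomorphism. So we seek points $P$ such that no nonzero endomorphism kills $mP-D$.

Choose a non-Weierstrass point $Q$ and a rational function $t$ with a simple zero at $Q$. There is a basis $\omega_1,\dots,\omega_g$ of $H^0(C,\Omega^1_C)$ whose formal antiderivatives at $Q$ have the form $I_j(t)=t^j+O(t^{j+1})$. Since $\End(J)$ is finitely generated, $C$, $D$, $Q$, $t$, the $\omega_j$ and all endomorphisms of $J$ are defined over one finitely generated subfield $k_0\subset k$. Embed $k_0$ in a finite extension $L$ of some $\Q_p$, and extend this to an embedding of the algebraic closure $\overline{k_0}\subset k$ in $\overline{L}$. Normalize the valuation $v$ of $\overline{L}$ by $v(L^\times)=\Z$.

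Fix a prime $\ell>\max(g,v(p))$ and put $t_n\coloneqq p^n\sqrt[\ell]{p}$. For large $n$, the inverse function theorem gives points $Q_n\in C(L(\sqrt[\ell]{p}))$ tending to $Q$ with $t(Q_n)=t_n$. These points are distinct, and they lie in $C(\overline{k_0})$ because $t_n$ is algebraic over $\Q$. For large $n$ we also have
\[ v(I_j(t_n))=j\,v(t_n)\equiv j\,v(p)/\ell \pmod{\Z}. \]
Thus $1,I_1(t_n),\dots,I_g(t_n)$ have distinct valuations modulo $\Z$, and so they are linearly independent over $L$.

Consider the $p$-adic logarithm $\log\colon J(\overline{L})\to\Lie(J_{\overline{L}})=\overline{L}^{\,g}$, with coordinates given by the $\omega_j$ \cite[Chapter~III, \S7.6]{Bou}. It is a homomorphism, commutes with endomorphisms, sends $J(L)$ into $L^g$, and is given near the origin by termwise integration. Hence, for large $n$,
\[ \log(mQ_n-D)=\log(mQ-D)+m\bigl(I_1(t_n),\dots,I_g(t_n)\bigr). \]
The first summand lies in $L^g$, so the coordinates of this vector are linearly independent over $L$. In characteristic zero, a nonzero endomorphism of $J$ acts on the Lie algebra by a nonzero matrix, and here the entries lie in $L$. Such an endomorphism therefore does not kill $mQ_n-D$.
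\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:families}]
Let $k$ be an algebraic closure of $\Qbar(Z)$, and let $C/k$ be the geometric generic fiber of the universal curve over $Z$. Choose distinct points $P_2,\dots,P_r\in C(k)$. Apply Lemma~\ref{L:generate} with $m=a_1(2g-2)$ and
\[ D=\Bigl(\sum_{i=1}^r a_i\Bigr)K_C-(2g-2)\sum_{i=2}^r a_iP_i. \]
We obtain infinitely many $P_1\notin\{P_2,\dots,P_r\}$ for which $\beta(P_1,\dots,P_r)=mP_1-D$ has Zariski dense multiples.

Each such tuple defines a closed point of the generic fiber of $Z_r\to Z$. Infinitely many closed points arise, since each accounts for only finitely many tuples. Take one of them. Its closure in $Z_r$ is integral, and is dominant and generically finite over $Z$. So this closure has a smooth affine dense open subset $U$ that is \'etale over $Z$. Let $s\colon U\to Z_r$ be the inclusion.

Formula \eqref{E:beta} defines a section $\sigma$ of the relative Jacobian $\mathcal{J}\to U$. Its multiples are dense in the generic fiber and hence in $\mathcal{J}$, and they remain dense after extending scalars to $\C$. Since $\dim\sigma(U)=\dim Z<g$, Theorem~\ref{T:GH} gives a dense open subset $V\subset U_\C$ on which $\sigma$ takes no torsion value. As $\tar$ is \'etale, $\tar^{-1}(s(V))$ is open and dense in $\tar^{-1}(s(U_\C))$, so it meets every irreducible component in a dense open subset. At each of its complex points $\delta_\varphi$ has infinite order, and Proposition~\ref{P:branch} applies.
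\end{proof}

\end{document}
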